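\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Chaotic Explosions in Rough Gain Media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the theory of chaotic explosions holds for irregular gain, with no continuity assumption and no condition on the shape of the gain region. For area-preserving hyperbolic maps we prove that (i) the intensity grows exponentially, approaches a unique limit density and obeys the dimension formula of Altmann, Portela and T\'el, provided the excess of the local gain over the explosion rate stays below a fraction $a_*$ of the local stretching; (ii) this fraction is optimal for every such map, since at the threshold there are gains with no exponential law; and (iii) $a_*$ depends only on the roughness of the gain, and is the reciprocal of a sharp constant for the centered Hardy--Littlewood maximal function. For arbitrary bounded measurable gain media in negatively curved cavities, $1/3\le a_*\le2/5$. Below the threshold a finely structured medium acts as its local average. Above it, a gain region of arbitrarily small area can cause an explosion.
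\end{abstract}

\maketitle

\section{Introduction}

When the trajectories of a chaotic system are amplified, the energy they carry collects on a fractal. Altmann, Portela and T\'el called this a chaotic explosion~\cite{APT}. Extending their work on absorption~\cite{PRL}, they argued that a smooth initial intensity behaves at long times as
\begin{equation}\label{law}
\rho(x,t)\sim\rho_c(x)\,e^{\kappa t},
\end{equation}
and that the explosion rate $\kappa$ is tied to the partial information dimension of the chaotic set by
\begin{equation}\label{D1}
D_1^{(1)}=1+\frac{\kappa\bar\tau-\overline{\ln R}}{\bar\lambda}.
\end{equation}
Here $R$ is the amplification per step, $\tau$ is the return time and $\bar\lambda$ is the Lyapunov exponent. Their derivation treats $R$ as nearly constant on small cells of the phase space.

The physical motivation comes from optical cavities that are pumped only in a selected region~\cite{Shinohara}. Such a region may be porous, speckled or fractal, and this causes a real difficulty. The averages in Eq.~(\ref{D1}) refer to a measure that typically lives on a set of zero area, so the explosion can detect structure on arbitrarily small scales. If the gain is only measurable, it is not even clear that $\overline{\ln R}$ is defined.

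For H\"older continuous $\ln R$, the rigorous form of Eqs.~(\ref{law}) and (\ref{D1}) follows from the thermodynamic formalism~\cite{Bowen,Young}. Transfer operators of hyperbolic maps have been extended to weights that jump along finitely many smooth curves~\cite{DL,BG} and to dispersing billiards~\cite{BD,Carrand}, under conditions on the size of the weight. Weights of Besov regularity have been treated for expanding maps~\cite{AS}. In optics, later work has related $\rho_c$ and similar measures to resonance states~\cite{CABK,KLS}. We know of no result for an invertible hyperbolic system that allows a gain region of arbitrary shape.

Here we prove Eqs.~(\ref{law}) and (\ref{D1}) for rough gain and find the exact limit of their validity. The mechanism is simple. To lie in an exceptional set of small area, a trajectory must follow a prescribed itinerary during a certain fraction of a time window centered on the present. One prescribed stretch can serve many windows at once, and finding the cheapest arrangement is an extremal problem for the centered maximal function. We illustrate the results with the baker map and with cavities of negative curvature.

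\section{True-time maps with rough gain}\label{setting}

Let $f$ be a uniformly hyperbolic map of a two-dimensional phase space that preserves the normalized area $m$. We assume that it has a finite mixing Markov partition and is $C^2$ up to the boundary of each element. Examples are area-preserving Anosov maps, the baker map and the Poincar\'e maps of Sec.~\ref{examples}. We identify a point with its itinerary $(\omega_i)_{i\in\mathbb Z}$, and H\"older continuity refers to itineraries. The return time $\tau$ and the logarithm $\lambda$ of the one-step unstable stretching are positive H\"older functions. The function $\ln R$ is bounded and measurable.

For an interval $I$ of integers write $S_Ih=\sum_{i\in I}h\circ f^i$, and let $S_n=S_{[0,n)}$. After $n$ steps a trajectory has true time $t_n=S_n\tau$ and intensity $J_n=\exp(S_n\ln R)$. Brackets $\langle\cdot\rangle$ denote area averages. The letters $C$ and $c$ denote positive constants that may change from line to line, and $\asymp$ means equality up to such factors.

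Let $m[w]$ be the area of the points whose itinerary reads the word $w$ at given times. We call $\Lambda(w)=-\ln m[w]$ the \emph{stretching} of $w$. Two standard properties will be used~\cite{Bowen}:
\begin{itemize}
\item[(G1)] $\Lambda(w)$ equals the sum of $\lambda$ along $w$, up to a bounded error.
\item[(G2)] For an admissible word $ww'$ we have $m[ww']/(m[w]m[w'])\asymp1$. This ratio is determined, up to a factor that tends to $1$ as $b\to\infty$, by the $b$ symbols on each side of the junction. There is $p$ such that any two words can be joined by a word of any length $\ge p$.
\end{itemize}

The \emph{window} of level $r=0,1,\dots$ at time $i$ is the shortest interval $[j',j]\ni i$ for which both $\omega_{j'}\cdots\omega_i$ and $\omega_i\cdots\omega_j$ have stretching at least $r$. For large $r$ each half has length $\asymp r$. The word in the window at time $0$, with its center marked, defines a \emph{cell} of level $r$. These cells form nested partitions, with diameters at most $Ce^{-r}$ and areas $\asymp e^{-2r}$. We write $h_r$ for the average of $h$ over the cells of level $r$.

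For $0<\sigma<2$, we call a bounded function $h$ \emph{$\sigma$-regular} if for every $\sigma'<\sigma$ there are $\delta,C>0$ with
\begin{equation}\label{regular}
m\{|h-h_r|>e^{-\delta r}\}\le Ce^{-\sigma'r}\qquad\text{for all }r.
\end{equation}
Thus $\sigma$ is the codimension of the set where $h$ is poorly resolved. Bounded functions of bounded variation are $1$-regular, because $\|h-h_r\|_1\le Ce^{-r}$. So are bounded functions in the Sobolev space $H^{1/2}$, because $\|h-h_r\|_2^2\le Ce^{-r}\|h\|_{H^{1/2}}^2$. We shall see that every bounded gain medium gives a $1$-regular $\ln R$.

For H\"older $h$ the limit $P(h)=\lim n^{-1}\ln\int e^{S_nh}dm$ exists. Each coarse-grained gain therefore has an explosion rate $\kappa_r$, defined by $P((\ln R)_r-\kappa_r\tau)=0$. We put
\begin{equation}\label{kappa}
\kappa=\liminf_{r\to\infty}\kappa_r\ \ge\ \langle\ln R\rangle/\langle\tau\rangle ,
\end{equation}
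where the inequality is Jensen's.

Finally, a \emph{profile} is a step function $u:\mathbb R\to[0,1]$. Its centered maximal function $\mathcal Mu(y)$ is the supremum of the means of $u$ over intervals centered at $y$. For $0<\alpha<1$ define
\begin{equation}\label{astar}
a_*(\alpha)=\inf_u\frac{\int u}{|\{\mathcal Mu>\alpha\}|},
\end{equation}
with $u$ ranging over nonzero profiles of compact support.

\begin{theorem}\label{main}
Let $\ln R$ be $\sigma$-regular, and suppose that almost everywhere
\begin{equation}\label{cond}
\ln R-\kappa\tau\le a\lambda\qquad\text{for some }a<a_*(\sigma/2).
\end{equation}
(i) We have $\kappa_r\to\kappa$. There is a probability measure $\rho_c$ such that, for all continuous $\rho_0>0$ and $\psi$,
\begin{equation}\label{limit}
\int\rho_0\,J_ne^{-\kappa t_n}\,\psi\circ f^n\,dm\longrightarrow c(\rho_0)\int\psi\,d\rho_c,\qquad 0<c(\rho_0)<\infty .
\end{equation}
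(ii) There is a mixing invariant probability measure $\mu$ such that $(\ln R)_r$ converges almost everywhere for both $\mu$ and $\rho_c$. With $R$ defined by this limit, $\rho_c$ is fixed by the compensated Frobenius--Perron operator: $f_*(Re^{-\kappa\tau}\rho_c)=\rho_c$. With overbars denoting $\mu$-averages, both partial dimensions of $\mu$ are given by Eq.~(\ref{D1}), and $\rho_c$ has information dimension $1+D_1^{(1)}$.

(iii) Let $\ln R_j\to\ln R$ weakly. Suppose that the $\ln R_j$ are uniformly bounded and satisfy (\ref{regular}) and (\ref{cond}) with constants, including $\kappa$ and $a$, that are common to them and to $R$. Then their explosion rates tend to $\kappa$.
\end{theorem}

Equation~(\ref{limit}) is the iteration scheme of Ref.~\cite{APT}. Its true-time form is Eq.~(\ref{truetime}) below. Condition~(\ref{cond}) places no limit on the strength of absorption, and it can be checked with the bound in Eq.~(\ref{kappa}).

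\begin{theorem}\label{sharp}
For every map $f$ as above and every $\sigma\in(0,2)$ there is a $\sigma$-regular $\ln R$ that satisfies the inequality in (\ref{cond}) with $a=a_*(\sigma/2)$, and for which Eq.~(\ref{limit}) fails. In fact, there is no real $s$ for which $\int J_ne^{-st_n}dm$ has a finite positive limit, even in the Ces\`aro sense.
\end{theorem}

\section{General Features}

\subsection{The threshold}

The number $1/a_*$ is a Tauberian constant of the kind studied in harmonic analysis~\cite{HP}. It satisfies
\begin{equation}\label{bounds}
\frac{\alpha}{2-\alpha}\le a_*(\alpha)\le\frac{2\alpha}{3-\alpha}<\alpha ,\qquad\text{so that}\qquad\frac13\le a_*(1/2)\le\frac25 .
\end{equation}
For the lower bound, cover a compact subset of $\{\mathcal Mu>\alpha\}$ by finitely many intervals with mean above $\alpha$, no point lying in more than two. If $U$ is their union and $O$ is the doubly covered part, then $\alpha|U|\le\int u+\int_O(u-\alpha)\le(2-\alpha)\int u$.

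For the upper bound, take the profile of period $3-\alpha$ that equals $1$ on $[0,\alpha]$, $\alpha$ on $[1,2]$ and $0$ elsewhere in $[0,3-\alpha]$. Its mean on $[0,2y]$ is at least $\alpha$ for $0<y\le1$, and it is symmetric about $3/2$. Hence $\mathcal Mu\ge\alpha$ almost everywhere. Truncation to many periods gives $a_*(\alpha')\le2\alpha/(3-\alpha)$ for $\alpha'<\alpha$, and we let $\alpha\downarrow\alpha'$.

The function $a_*$ is nondecreasing and continuous. Indeed, let $\alpha'<\alpha$, and let $U$ be the union of the intervals on which $u$ has mean above $\alpha'$, so that $|U|\le2\int u/\alpha'$. Adding $t(1-u)1_U$ to $u$, with $t=(\alpha-\alpha')/(1-\alpha')$, raises all these means above $\alpha$. Thus $a_*(\alpha)\le(1+2t/\alpha')a_*(\alpha')$. Rescaling $u$ also shows that $\alpha/a_*(\alpha)$ tends, as $\alpha\to0$, to the best constant in the weak type inequality for $\mathcal M$. Melas proved that this constant is $(11+\sqrt{61})/12$~\cite{Melas}.

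We need a stronger form of Eq.~(\ref{astar}), because a smooth background gain can pay part of the cost of an unlikely itinerary. For $0<a<1$ put
\[
\mathcal E_a(u,V)=\int_V(u-a)+\int_{\mathbb R\setminus V}(u-a)_+ .
\]

\begin{lemma}\label{cover}
(a) If $a<a_*(\alpha)$, then $\mathcal E_a(u,V)\ge0$ for every compactly supported profile $u$ and every finite union of intervals $V\subset\{\mathcal Mu>\alpha\}$.
(b) If $a>a_*(\alpha)$, there are periodic profiles of mean at most $a$ with $\mathcal Mu>\alpha$ on a fraction of the line arbitrarily close to one.
\end{lemma}

\begin{proof}
Let $\theta$ be the supremum of this fraction over periodic profiles of mean at most $a$. We claim that $\theta=1$ whenever $\mathcal E_a(u,V)<0$ for some $u$ and $V$ as in (a).

Choose an interval $T$ containing the support of $u$ and all intervals on which its mean exceeds $\alpha$. Put $\tilde u=u$ on $V$ and $\tilde u=\max(u,a)$ on $T\setminus V$. Then $\tilde u$ has mean below $a$ on $T$, and $s=|V|/|T|>0$. Take a periodic profile $u'$ of mean $\bar u'\le a$ whose fraction exceeds $\theta-\epsilon$. On $T\setminus V$ replace $\tilde u(y)$ by
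\[
u'(Ly)+\frac{\tilde u(y)-\bar u'}{1-\bar u'}\,[1-u'(Ly)],
\]
and extend periodically from $T$. As $L\to\infty$ these profiles converge weakly to $\tilde u$ on $T$. Hence their mean is eventually below $a$, and each point of $V$ eventually has maximal function above $\alpha$. Off $V$ they dominate $u'(Ly)$. Therefore $\theta\ge s+(1-s)(\theta-\epsilon)$ for every $\epsilon$, which proves the claim.

If $\theta=1$, truncation gives $a\ge a_*(\alpha)$. This proves (a). If $a>a_*(\alpha)$, there are $u$ and $V$ with $\mathcal E_a(u,V)\le\int u-a|V|<0$. This proves (b).
\end{proof}

\subsection{Explosion rate}

We now assume the hypotheses of Theorem~\ref{main}, with $a>0$ without loss of generality. Put $\varphi=\ln R-\kappa\tau$, so that $\liminf_rP(\varphi_r)=0$. By continuity of $a_*$ we can choose
\[
a<a'<a_*(\alpha),\qquad\alpha<\beta<\sigma'/2<\sigma/2 .
\]
Let $\Delta_0=\varphi_0$ and $\Delta_r=\varphi_r-\varphi_{r-1}$. Call a cell of level $r$ \emph{bad} if $|\Delta_r|>e^{-\delta r}$ on it. For small $\delta$, Eq.~(\ref{regular}) shows that there are at most $Ce^{(2-\sigma')r}$ bad cells of level $r$. The window of level $r$ at time $i$ is called bad if $f^ix$ lies in a bad cell of that level.

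Given intervals $A\subset I$ and a level $K$, define
\[
H^*=\sum_{i\in A}\max_r\varphi_r(f^ix).
\]
The maximum is over levels $r\ge K$ whose window at $i$ lies in $I$, and it is zero if there are none. Let $W$ be the union of the bad windows of level above $K$ that lie in $I$. The next estimate says that rough structure costs more than it yields.

\begin{lemma}\label{key}
There is $\eta>0$ with the following property. For each $\epsilon>0$ there are arbitrarily large $K$ with $|P(\varphi_K)|<\epsilon$ such that, for all $A\subset I$ with $|I|=n$,
\begin{equation}\label{keyeq}
\int\exp(H^*+\eta|W|)\,dm\le C_\epsilon e^{\epsilon n},
\end{equation}
where $C_\epsilon$ may depend on $\epsilon$ and $K$.
\end{lemma}

\begin{proof}
It suffices to obtain $C\epsilon n$ in the exponent, for small $\epsilon$ and with $C$ independent of $\epsilon$.

\emph{Scales.} Put $z=\lceil1/\epsilon\rceil$. Choose integers $r_1\ll N_1\ll r_2\ll\dots\ll N_z\ll r_{z+1}=K$, each large in terms of $\epsilon$ and its predecessors, with $|P(\varphi_{r_j})|<\epsilon$. In particular $\varphi_r\le a\lambda+\epsilon$ for all $r\ge r_1$. Let $k(i)$ be the highest level of a bad window at $i$ that lies in $I$, or zero if there is none. For each $x$ there is $j\le z$ such that at most $\epsilon n$ times satisfy $r_j<k(i)\le r_{j+1}$. We fix $j$, integrate over these $x$ only, and write $r=r_j$ and $N=N_j$. A bad window in $I$ is \emph{large} if its level exceeds $r_{j+1}$.

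\emph{A code.} We use a counting argument of the type familiar from data compression~\cite{Shields}. Cover $I$ by $q=\lceil n/N\rceil$ consecutive blocks of length $N$. For a word $w$ of length $N$ put $\Phi(w)=\max(0,\sup_{[w]}S_N\varphi_r)$. Since $N\gg r$,
\[
\sum_wm[w]e^{\Phi(w)}\le e^{3\epsilon N},\qquad\Phi(w)\le a\Lambda(w)+C\epsilon N\le\Lambda(w).
\]
Divide the first $l$ blocks into consecutive runs of two permitted types. A single block $w$ costs $\Lambda(w)-\Phi(w)$. A run of blocks that is a subword of the word of some bad cell of level $k>r_{j+1}$ costs $2(1-\beta)k$. Let $\Gamma_l$ be the least total cost, with $\Gamma_0=0$. The sum of $e^{-\text{cost}}$ over all possible runs is at most
\[
e^{3\epsilon N}+\sum_{k>r_{j+1}}Ck^2e^{-(\sigma'-2\beta)k}\le e^{3\epsilon N}+1 .
\]
There are at most $q$ runs, so summing over all words of $q$ blocks gives
\begin{equation}\label{kraft}
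\sum e^{-\Gamma_q}\le e^{4\epsilon Nq}.
\end{equation}

\emph{A profile.} Write $\Lambda_l$ and $\Phi_l$ for the values on block $l$. Shortening the last run shows that $\Gamma_{l-1}\le\Gamma_l$, and appending a single block shows that $\Gamma_l\le\Gamma_{l-1}+\Lambda_l-\Phi_l$. Lay the blocks on the real line as consecutive intervals of lengths $\Lambda_l$. On the $l$-th interval set
\[
u=1-(\Gamma_l-\Gamma_{l-1})/\Lambda_l\ \in\ [\Phi_l/\Lambda_l,1],
\]
and set $u=0$ outside. Let $V$ be the union of the intervals whose block contains the center of a large window.

Consider a large window of level $k$, and let $y$ lie in the interval of its central block. The blocks contained in the window form a permitted run. They occupy an interval $T$ with $\int_Tu\ge|T|-2(1-\beta)k$. By (G2), the ends of $T$ are $y\pm k+O(N+k/N)$. Since $\beta>\alpha$ and $k\gg N\gg1$, the mean of $u$ exceeds $\alpha$ on both $T$ and $[y-k,y+k]$. Thus $V\subset\{\mathcal Mu>\alpha\}$, and Lemma~\ref{cover}(a) gives
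\[
\mathcal E_a\ge\mathcal E_a-\mathcal E_{a'}\ge(a'-a)\int(u-a)_+ .
\]
Select disjoint large windows that cover at least half of the union of all large windows. Each contributes at least $(\alpha-a)|T|$ to the last integral, and $|T|$ is comparable to its length. Hence $\mathcal E_a\ge\eta|W|$, with $\eta$ independent of $\epsilon$.

\emph{The gain.} Any block contributes at most $a\Lambda_l+C\epsilon N$ to $H^*$. A block outside $V$ contributes at most $\Phi_l+\epsilon N$, plus $C$ for each of its times with $r<k(i)\le r_{j+1}$. Here we disregard the blocks near the ends of $A$ and $I$, which contribute at most $C_\epsilon$ in total. Since $\Phi_l\le\min(u,a)\Lambda_l+C\epsilon N$,
\begin{align*}
H^*&\le a|V|+\int_{\mathbb R\setminus V}\min(u,a)+C\epsilon n+C_\epsilon\\
&=\sum_l\Lambda_l-\Gamma_q-\mathcal E_a+C\epsilon n+C_\epsilon .
\end{align*}
A word of $q$ blocks has area at most $C^q\exp(-\sum_l\Lambda_l)$, and $C^q\le e^{\epsilon Nq}$. Summing with Eq.~(\ref{kraft}), and then over $j$, proves the lemma.
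\end{proof}

Take $A=I$. For $K\le r\le\infty$, let $H^{(r)}$ be the sum over $i\in I$ of $\varphi_k(f^ix)$, where $k$ is the highest level not exceeding $r$ whose window at $i$ lies in $I$. Then
\[
H^{(r)}\le H^*+C_\epsilon,\qquad|H^{(r)}-H^{(K)}|\le C|W|+\epsilon n .
\]
Under the probability measure proportional to $e^{H^{(K)}}m$, Eq.~(\ref{keyeq}) and Jensen's inequality bound the mean of $\eta|W|$ by $2\epsilon n+o(n)$. A second use of Jensen's inequality gives the lower bound in
\begin{equation}\label{rate}
\Big|\frac1n\ln\int e^{H^{(r)}}dm\Big|\le C\epsilon+o(1),\qquad K\le r\le\infty ,
\end{equation}
and Eq.~(\ref{keyeq}) gives the upper bound.

For finite $r$ this says $|P(\varphi_r)|\le C\epsilon$, so $\kappa_r\to\kappa$. Apart from uniform bounds, the argument used only finitely many inequalities involving the finitely many averages $\varphi_{r_j}$. These can be taken strict, and they persist under weak convergence. Equation~(\ref{rate}) therefore holds for all late members of a sequence as in Theorem~\ref{main}(iii), which proves that statement.

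\subsection{Exponential growth}

Equation~(\ref{rate}) controls the intensity only up to subexponential factors. To remove them we cut the trajectory and compare weights, as is done for one-dimensional spin systems~\cite{BLP}.

A \emph{cut} at $v\in\mathbb Z$ separates the times $v-1$ and $v$. Given an interval $A$ and finitely many cuts, let $H$ be the sum of all increments $\Delta_r(f^ix)$ with $i\in A$ whose window crosses no cut. Without cuts, $H=S_A\varphi$ almost everywhere. With cuts exactly at the ends of $A$ we write $H_A$, which depends only on the word in $A$. Let $\pi_A=e^{H_A}m$, and let $Z_n$ be its total mass for $|A|=n$, with $Z_0=1$. By Eq.~(\ref{rate}) with $r=\infty$, $n^{-1}\ln Z_n\to0$.

Fix $K$ for $\epsilon=\eta/2$, and put $\gamma=\eta/8$. From now on only windows of level above $K$ count as bad. Call $v$ a \emph{break} if no bad window crosses it. The \emph{cluster} of $v$ is the interval between the nearest breaks on either side, and is empty if $v$ is a break. Its length is $\ell_v$. A cluster is the union of the bad windows it contains. By Lemma~\ref{key} with $A=\emptyset$, a given interval $I$ is such a union with probability at most $Ce^{-4\gamma|I|}$, so $\ell_v<\infty$ almost everywhere.

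Adding a cut at $v$ changes $H$ by at most $C(1+\ell_v)$. Indeed, each time in the cluster contributes at most $2\|\varphi\|_\infty$ to the change. Any other time $i$ loses only increments that are not bad and have level at least $c|i-v|-C$, and these sum to at most $Ce^{-c|i-v|}$.

Define $Y_n=\max_{0\le l\le n}e^{-\gamma l}Z_{n-l}$. Mark points $v_1<\dots<v_k$ that include all cuts and both ends of $A$. Then
\begin{equation}\label{clusters}
\int_{\{\max_j\ell_{v_j}\ge L\}}e^H\,dm\le C_ke^{-\gamma L}\prod_{[v_j,v_{j+1})\subset A}Y_{v_{j+1}-v_j}.
\end{equation}
To see this, fix the clusters of the marked points, of total length $\ell$, and add cuts at their ends. This costs a bounded factor, because the ends are breaks. By (G2) the integral is then at most a constant times a product over the pieces. The clusters contribute $Ce^{-4\gamma\ell}$ by Lemma~\ref{key}. The remaining pieces of $A$ contribute factors $Z$, whose product is at most $e^{\gamma\ell}\prod Y$. There are at most $(\ell+1)^{2k}$ choices of clusters, and we sum over $\ell\ge L$.

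We now show that
\begin{equation}\label{Z}
Z_n\asymp Y_n\asymp1 .
\end{equation}
Equation~(\ref{clusters}) with $L=0$ gives $Z_{n+n'}\le CY_nY_{n'}$, and hence $Y_{n+n'}\le CY_nY_{n'}$. Since $Y_n$ has growth rate zero, it follows that $Y_n\ge c$.

For the opposite bound, cut an interval into parts of lengths $n$, $p'$ and $n'$, where $p'\ge p$. By (G2) the resulting weight is at least $c_{p'}Z_nZ_{n'}$. By Eq.~(\ref{clusters}), at most $C_{p'}e^{-\gamma L}Y_nY_{n'}$ of it comes from inner clusters of length $\ge L$. On the rest, removing the two inner cuts costs at most a factor $e^{C(1+L)}$. Therefore
\begin{equation}\label{glue}
Z_{n+p'+n'}\ge c(p',B)\,Z_nZ_{n'}\qquad\text{if }Y_n\le BZ_n\text{ and }Y_{n'}\le BZ_{n'} .
\end{equation}

Call $n$ a record if $Y_n=Z_n$. Zero is a record. Between records $Y_n$ decays by $e^{-\gamma}$ per step, so $Y_n\ge c$ forces infinitely many records. For records $n$ and $n'$, Eq.~(\ref{glue}) gives $Z_{n+p+n'}\ge c'Y_n$ with a fixed $c'>0$. Fix a record $n'$ with $e^{-\gamma(p+n')}<c'$. Then each record is followed by another within $p+n'$ steps. Every large $n$ is thus a record $n_0$ plus a bounded number $p'\ge p$. Applying Eq.~(\ref{glue}) to the records $n_0$ and $0$ gives $Z_n\ge cY_{n_0}\ge c''Y_n$. Now Eq.~(\ref{glue}) holds for all $n,n'$ with one $B$. So a constant multiple of $Z_{n-p}$ is supermultiplicative with growth rate zero, and is therefore bounded. This proves Eq.~(\ref{Z}).

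Let $H$ and $H'$ be two sums on the same interval, each with at most $k$ cuts. For every $v$ and every measurable set $E$,
\begin{align}
\int_{\{\ell_v\ge L\}}e^Hdm&\le Ce^{-\gamma L},\label{tail}\\
\int_Ee^Hdm&\le C\Big(\int_Ee^{H'}dm\Big)^{\zeta},\label{compare}
\end{align}
where $C$ and $\zeta\in(0,1)$ depend on $k$ but not on the interval. The first bound is Eq.~(\ref{clusters}). For the second, note that $H\le H'+C(1+L)$ outside a set of weight $Ce^{-\gamma L}$, and optimize $L$. In particular, all these weights have total mass $\asymp1$.

\subsection{Limit density}

The next step is to show that the two ends of a long trajectory become independent. A \emph{left datum} $\mathsf A=(s,\rho)$ consists of a time $s\le-d$ and a function $1\le\rho\le2$ of the symbols before $-d$. A \emph{right datum} $\mathsf B=(t,\psi)$ consists of a time $t\ge d$ and a function $1\le\psi\le2$ of the symbols from $d$ on. Put $F(\mathsf A,\mathsf B)=\int\rho\,\psi\exp(S_{[s,t)}\varphi)\,dm\asymp1$.

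\begin{lemma}\label{memory}
Uniformly in the data,
\[
\frac{F(\mathsf A,\mathsf B)\,F(\mathsf A',\mathsf B')}{F(\mathsf A,\mathsf B')\,F(\mathsf A',\mathsf B)}\longrightarrow1\qquad(d\to\infty).
\]
\end{lemma}

\begin{proof}
Fix $k$, and place $k$ adjacent intervals $U_j$ of length $b=\lfloor2d/k\rfloor$ in $[-d,d)$. Mark a gap of $p$ sites in the middle of each. The gaps divide the itinerary into words $X_0,\dots,X_k$, of which the first and last are infinite. Let $H^0$ be the sum on $[s,t)$ with cuts at both ends of every gap. Let $\Xi_j$ be the sum of the increments whose windows lie in $U_j$ and cross an end of its gap. It depends only on the word in $U_j$, and $|\Xi_j|\le C(1+\ell_v+\ell_{v'})$, where $v,v'$ are the ends of the gap.

As $d\to\infty$, replacing $S_{[s,t)}\varphi$ by $H^0+\sum_j\min(\Xi_j,\sqrt b)$ changes the weight by $o(1)$ in total variation. Indeed, by Eq.~(\ref{tail}), the set where some cluster at a cut has length $\ge b/3$ has weight at most $C_ke^{k\sqrt b-\gamma b/3}$ in both cases. Outside this set, the increments missing from $H^0+\sum\Xi_j$ are not bad and have level $\ge cb$, so their sum is $o(1)$. The truncation only lowers the weight, and it acts on a set of original weight $o(1)$.

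We now apply (G2) and sum over the symbols in the gaps. Up to $o(1)$ in total variation, the weight of $(X_0,\dots,X_k)$ becomes
\[
\prod_{j=1}^kT_j(X_{j-1},X_j)\ \prod_{j=0}^k\pi_j(dX_j),
\]
where $T_j>0$, only $\pi_0$ depends on $\mathsf A$, and only $\pi_k$ depends on $\mathsf B$. Call the pair $(X_{j-1},X_j)$ \emph{mild} if $|\Xi_j|\le B$ for every admissible filling of the gap. In that case $|\ln T_j|\le B+C$ for large $d$.

Following the method of duplicate variables~\cite{Percus}, take a second copy $X'$ with data $\mathsf A',\mathsf B'$, and set
\[
T_j^\pm=T_j(X_{j-1},X_j)T_j(X'_{j-1},X'_j)\pm T_j(X_{j-1},X'_j)T_j(X'_{j-1},X_j).
\]
Expanding the product and relabeling the inner variables gives the Cauchy--Binet identities
\[
F(\mathsf A,\mathsf B)F(\mathsf A',\mathsf B')\pm F(\mathsf A,\mathsf B')F(\mathsf A',\mathsf B)=2^{1-k}\int\prod_jT_j^\pm\,d\pi\,d\pi'+o(1).
\]
The ratios $|T_j^-|/T_j^+\le1$ are unchanged by the relabeling. It therefore suffices to show that their product has small mean for two independent copies, with either pairing of the data.

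If all four pairs at gap $j$ are mild, the ratio is at most $1-c_B$, with $c_B>0$. To bound the probability of the contrary event, first cut both copies at the ends of $U_j$ and of its gap. Let $U^\pm$ be the two parts of $U_j$ outside the gap. Each of the four pairs, restricted to $U^-\cup U^+$, then has law at most $C\pi_{U^-}\times\pi_{U^+}$. By (G2) and Eq.~(\ref{tail}), it fails to be mild with probability at most $Ce^{-cB}$. Removing the four cuts from each copy by Eq.~(\ref{compare}) leaves a bound of the same form, with constants independent of $k$, $j$ and $d$.

By Markov's inequality, all four pairs are mild at half or more of the gaps, except with probability $Ce^{-cB}+o(1)$. The mean of the product is thus at most $Ce^{-cB}+(1-c_B)^{k/2}+o(1)$. Let $d$, then $k$, and then $B$ tend to infinity.
\end{proof}

Let $\rho_0$ and $\psi$ take values in $[1,2]$ and depend on finitely many symbols. Let $b_n$ be the logarithm of the left side of Eq.~(\ref{limit}). Lemma~\ref{memory} gives
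\[
|(b_{n+q}-b_n)-(b_{n'+q}-b_{n'})|\le\epsilon
\]
for all large $n,n'$ and all $q\ge0$. Average this over $n'=n+jq$ with $j\ge0$. Since $b_n$ is bounded, $|b_{n+q}-b_n|\le\epsilon$, so $b_n$ converges. The lemma also shows that the limit of $e^{b_n}$ is a product of a functional of $\rho_0$ and a functional of $\psi$. Linearity and uniform approximation now give Eq.~(\ref{limit}), completing Theorem~\ref{main}(i).

Next normalize the weight $\exp(S_{[-s,t)}\varphi)m$ to a probability measure. Include a function of finitely many symbols first in the left datum and then in the right one. Lemma~\ref{memory} shows that its mean becomes independent of $t$ and of $s$. These measures therefore converge, as $s,t\to\infty$, to a probability measure $\mu$, which is invariant. Placing one function in each datum shows that $\mu$ is mixing.

The sets $\{\ell_v\ge L\}$ are open, so Eq.~(\ref{tail}) passes to $\mu$ and $\rho_c$. Hence $\varphi_r\circ f^i$ converges almost everywhere for both measures and for every $i$. Moreover, $|\varphi-\varphi_r|\le Ce^{-\delta r}$ when $\ell_0<cr$. We may thus pass to the limit in the identity $\nu_{n+1}=f_*(e^\varphi\nu_n)$, where $\nu_n=\exp(S_{[-n,0)}\varphi)m$. The result is $\rho_c=f_*(e^\varphi\rho_c)$.

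\subsection{Fractality}

For a set $E$ determined by the word in a finite interval $I$, Eq.~(\ref{compare}) gives
\begin{equation}\label{marginal}
\mu(E)\le C\pi_I(E)^\zeta,\qquad\pi_I(E)\le C\mu(E)^\zeta .
\end{equation}
For the first bound, cut at the ends of $I$ and sum over the outer symbols. For the second, cut also at distance $p$ outside $I$, so that by (G2) the inner and outer parts are independent up to constant factors. In the same way,
\[
\rho_c(E)\le C\pi_{[-s,0)}(E)^\zeta
\]
for sets determined by the symbols in $[-s,t)$. In particular, the law of the past under $\rho_c$ is absolutely continuous with respect to its law under $\mu$.

Suppose that a probability measure $\nu$ and a measure $\pi$ of bounded mass on words satisfy $\nu(E)\le C\pi(E)^\zeta$. Then the words with $|\ln(\nu[w]/\pi[w])|>B$ have $\nu$-measure at most $Ce^{-\zeta B}$. Take $B=\sqrt{s+t}$ and apply the Borel--Cantelli lemma. For the word $w$ in $[-s,t)$ we obtain, almost everywhere for the respective measure,
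\begin{align}
\ln\mu[w]&=H_{[-s,t)}-\Lambda(w)+o(s+t),\label{muw}\\
\ln\rho_c[w]&=H_{[-s,0)}-\Lambda(w)+o(s+t).\label{rhow}
\end{align}
Equation~(\ref{tail}) also gives $\ell_v=o(|v|)$ almost everywhere. The sums $H$ can therefore be replaced by sums of $\varphi$, with error $o(s+t)$.

By the ergodic theorem, each half of a window of level $r$ has length $r/\bar\lambda+o(r)$ for $\mu$-almost every point, and it contributes $r\bar\varphi/\bar\lambda+o(r)$ to $H$. One half of a window specifies a strip of width $\asymp e^{-r}$. By Eq.~(\ref{muw}) this strip has measure $\exp[-r(1-\bar\varphi/\bar\lambda)+o(r)]$. Both partial dimensions of $\mu$ thus equal $1-\bar\varphi/\bar\lambda$, which is Eq.~(\ref{D1}).

The statements about the past half also hold $\rho_c$-almost everywhere, by absolute continuity. Equation~(\ref{rhow}) then shows that the cell of level $r$ has $\rho_c$-measure $\exp[-r(2-\bar\varphi/\bar\lambda)+o(r)]$. A cell lies in a ball of radius $Ce^{-r}$ about any of its points, and such a ball meets a bounded number of cells. The points whose ball has more than $r^2$ times the measure of their cell therefore have total measure $O(r^{-2})$, so cells may be replaced by balls. Thus $\rho_c$ has pointwise dimension $1+D_1^{(1)}$ almost everywhere, and this is also its information dimension~\cite{Young}. Theorem~\ref{main} is proved.

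To return to true time, note that $t_n$ is determined by the word in $[0,n)$ up to a bounded error. By Eqs.~(\ref{compare}) and (\ref{marginal}), the set where $|t_n/n-\bar\tau|>\epsilon$ has weight $o(1)$ in Eq.~(\ref{limit}). Summing over $n$ gives
\begin{equation}\label{truetime}
\frac1t\sum_{n\ge0}\int_{\{t_n\le t\}}\rho_0\,J_ne^{-\kappa t_n}\,\psi\circ f^n\,dm\longrightarrow\frac{c(\rho_0)}{\bar\tau}\int\psi\,d\rho_c .
\end{equation}
This is Eq.~(\ref{law}) averaged over time. The average is needed in general, since all return times may be multiples of a single number.

\subsection{Who wins?}

Above the threshold, gain on a very small set defeats absorption everywhere else. In this subsection $a_*=a_*(\sigma/2)$.

\begin{lemma}\label{trap}
Let $a_+>a_*$ and $a_->0$. There is $c>0$ such that for every large $L$ one can find a finite union $G_L$ of cells with the following properties. Its cells have levels $k\ge cL$, and at most $e^{(2-\sigma-c)k}$ of them have level $k$. Every H\"older function $h$ with $h\ge a_+\lambda$ on $G_L$ and $h\ge-a_-\lambda$ elsewhere has $P(h)>0$.
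\end{lemma}

\begin{proof}
Choose $a\in(a_*,1)$ and $\epsilon>0$ with $a_+-(a_++a_-)\epsilon>a$. Lemma~\ref{cover}(b) and compactness give a profile $u$ of period $1$ and mean at most $a$, together with a periodic union $V$ of intervals of density at least $1-\epsilon$, with the following property. Each $y\in V$ has a radius $\varrho(y)$, taken from a finite set, for which the mean of $u$ on $[y-\varrho,y+\varrho]$ exceeds $\sigma/2+c$. Replacing each step of $u$ by a rapid alternation of $0$ and $1$ with the same mean, we may assume that $u$ takes only these two values. Constants below depend on $u$ but not on $L$.

We turn $u$ into a family of itineraries. For a step of length $l$, consider the words whose stretching first reaches $lL$ at their last symbol. Their cylinders partition the phase space, so there are $\asymp e^{lL}$ of them. Allow any of these words if $u=0$ on the step, and only one fixed word if $u=1$. Join successive words by fixed connecting words of length $p$. Different choices give disjoint cylinders, so the choices for $j$ periods have total area at least $e^{-ajL-Cj}$.

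Assign to each time the position $y$ given by the start of its step plus $1/L$ times the stretching accumulated within its word. Whenever $y\in V$, put the cell of level $k=\lfloor\varrho(y)L\rfloor$ at that time into $G_L$. Its window corresponds to $[y-\varrho,y+\varrho]$ up to $O(1/L)$, and so consists of a bounded number of whole or partial words. The freely chosen parts have total stretching at most $2k(1-\sigma/2-c)+C$. There are at most $CLe^{lL}$ words of stretching $\le lL$, and $O(L)$ values of $y$ modulo $1$ to accuracy $1/L$. The number of cells of level $k$ is therefore at most $L^Ce^{(2-\sigma-2c)k}$, as required.

Along $j$ periods the sum of $h$ is at least $[a_+-(a_++a_-)\epsilon]jL-Cj-CL$. For large $L$ the weight of these trajectories thus grows exponentially in $jL$. Their numbers of steps are $\asymp jL$, so $P(h)>0$.
\end{proof}

We can now prove Theorem~\ref{sharp}. We construct increasing H\"older functions $h^{(j)}$ with $-a_-\lambda\le h^{(j)}\le a_*\lambda$ and $P(h^{(j)})<0$, starting from $h^{(1)}=-a_-\lambda$. Given $h^{(j)}$, choose $n_j\ge j$ with
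\begin{equation}\label{dip}
\frac1{n_j}\sum_{n=1}^{n_j}\int e^{S_nh^{(j)}}dm<\frac1j ,
\end{equation}
and set
\[
h^{(j+1)}=h^{(j)}+t\,(a_*\lambda-h^{(j)})\,1_{G_L}.
\]
Apply Lemma~\ref{trap} with $a_+=a_*+\epsilon$ to this function plus $\epsilon\lambda$, at $t=1$. It gives $P(h^{(j+1)})\ge-\epsilon\max\lambda$. For small $\epsilon$ we can therefore choose $t\in(0,1]$ with $P(h^{(j+1)})=P(h^{(j)})/2$. The area of $G_L$ tends to zero as $L\to\infty$. We take $L$ so large that the strict inequalities (\ref{dip}) at $n_1,\dots,n_j$ persist for $h^{(j+1)}$, and that the new cells have higher levels than all earlier ones.

Let $\ln R=\lim_jh^{(j)}$. The cells of level above $r$ used in the construction have total area at most $Ce^{-\sigma r}$. Outside them, $(\ln R)/\lambda$ agrees with a bounded function that is constant on the cells of level $r$. Markov's inequality then gives Eq.~(\ref{regular}). Since $\ln R\ge h^{(j)}$ and $P(h^{(j)})\to0$, we have $\kappa\ge0$, and hence $\ln R-\kappa\tau\le a_*\lambda$.

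For $s<0$, comparison with a late $h^{(j)}$ shows that $\int J_ne^{-st_n}dm\to\infty$. For $s\ge0$, Eq.~(\ref{dip}) shows that its Ces\`aro means tend to zero along $n_j$. This proves Theorem~\ref{sharp}.

\subsection{Inverse map}

The inverse extended map has amplification $1/R$, and its rate and dimension were found in Ref.~\cite{APT} to differ from those of the forward map. For rough gain the asymmetry is stronger. In the construction above, take $a_-<a_*$ and make the sets $G_L$ so small that $\langle\ln R\rangle<0$. Count the time of the inverse map as positive. Its rate is then positive by Eq.~(\ref{kappa}), and $\ln(1/R)\le a_-\lambda$. Our assumptions are symmetric under time reversal, so Theorem~\ref{main} applies. The inverse map obeys Eqs.~(\ref{limit}) and (\ref{D1}), while the forward map has no exponential law.

\section{Examples}\label{examples}

\subsection{Baker map}

Take the baker map with $\lambda=\ln2$ and $\tau=1$. The case where $R$ takes two values $R_1>R_2$ on the two Markov halves of the square was solved in Ref.~\cite{APT}. Let these values instead be taken on any two complementary sets of area $1/2$ and finite perimeter. Then $\ln R$ is $1$-regular and $\kappa\ge\frac12\ln(R_1R_2)$. By Eq.~(\ref{bounds}), Theorem~\ref{main} applies whenever $R_1/R_2<2^{2/3}$, whatever the shapes of the sets.

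\subsection{Optical cavities}

Consider rays moving at unit speed on a smooth closed surface of curvature at most $-\lambda_0^2<0$. A plane cavity with refractive index proportional to $1/(1-|q|^2)$ unfolds to such a surface, of constant curvature, if its mirrors form a compact hyperbolic polygon whose angles divide $\pi$. The flow has a Markov section~\cite{Ratner,BR} whose return map satisfies the assumptions of Sec.~\ref{setting}. Measuring stretching by the length of unstable Jacobi fields, we have $\lambda\ge\lambda_0\tau$, with equality if the curvature is constantly $-\lambda_0^2$.

A medium with net gain rate $g(q)$ gives
\[
\ln R(x)=\int_0^{\tau(x)}g(q_x(t))\,dt ,
\]
where $q_x(t)$ is the position of the ray starting at $x$. Here $\langle\ln R\rangle/\langle\tau\rangle$ equals the spatial mean $\langle g\rangle$. We now write $a_*=a_*(1/2)\in[1/3,2/5]$.

\begin{theorem}\label{cavity}
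(i) Theorem~\ref{main} applies to every bounded measurable $g$ with $\sup g-\langle g\rangle<a_*\lambda_0$.

(ii) If uniformly bounded media $g_j$ converge weakly to $g$, and $\sup_j\sup g_j-\langle g\rangle<a_*\lambda_0$, then $\kappa(g_j)\to\kappa(g)$.

(iii) For constant curvature $-\lambda_0^2$, the gain in Theorem~\ref{sharp} with $\sigma=1$ can be realized by a medium $g(q)$. Moreover, for gain rate $g_0>0$ on a measurable region $G$ and zero elsewhere,
\begin{equation}\label{small}
\lim_{\epsilon\to0}\ \sup_{\mathrm{area}(G)\le\epsilon}\kappa(g_01_G)=\max(0,\ g_0-a_*\lambda_0).
\end{equation}
\end{theorem}

\begin{proof}
We first show that $\ln R$ is $1$-regular, with constants that depend only on $\|g\|_\infty$ and the cavity. On a surface, integration along geodesics with a smooth compactly supported weight is a Fourier integral operator of order $-1/2$ whose canonical relation is locally a graph. It therefore maps $L^2$ to $H^{1/2}$~\cite[Sec.~3.2]{MSU}, with norm bounded by a fixed $C^N$ norm of the weight.

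On each element of the partition, replace the indicator of $0\le t\le\tau(x)$ by a smooth weight that differs from it only within $\xi=e^{-2\delta r}$ of the endpoints. This changes $\ln R$ by at most $C\xi$. The resulting function $h$ has $H^{1/2}$ norm at most $C\xi^{-N}$, so $\|h-h_r\|_2^2\le Ce^{-r}\xi^{-2N}$. Chebyshev's inequality gives Eq.~(\ref{regular}) with $\sigma'=1-(4N+2)\delta$, and $\delta$ is arbitrary. Statements (i) and (ii) now follow from Theorem~\ref{main} and Eq.~(\ref{kappa}).

For the upper bound in Eq.~(\ref{small}), take $\max(0,g_0-a_*\lambda_0)<s<g_0$. The medium $s+(g_0-s)1_G$ dominates $g_01_G$, and it converges weakly to $s$ as the area of $G$ tends to zero. By (ii), its rate tends to $s$.

For the lower bound, $\kappa\ge0$ is clear, so suppose that $0<s<g_0-a_*\lambda_0$. Use Lemma~\ref{trap} with $\sigma=1$, $a_+=(g_0-s)/\lambda_0$ and $a_-=s/\lambda_0$. The flights starting in one cell of level $k$ lie in a closed tube of area at most $Ce^{-k}$. All flights starting in $G_L$ therefore lie in a closed set of area at most $C\sum_{k\ge cL}e^{-ck}$, which tends to zero. Choose a smooth $0\le\chi_L\le1$ that equals one on this set and has support of vanishing area. The lemma gives $\kappa(g_0\chi_L)>s$, and we take $G$ to be the support of $\chi_L$.

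Finally, repeat the proof of Theorem~\ref{sharp} with the media $g^{(1)}=-a_-\lambda_0$ and $g^{(j+1)}=g^{(j)}+t(a_*\lambda_0-g^{(j)})\chi_L$. The limiting medium is bounded, so its $\ln R$ is $1$-regular.
\end{proof}

Both bounds in Eq.~(\ref{small}) come from comparison with media that obey Eq.~(\ref{limit}), so they apply to the actual growth of the intensity. If a uniform loss rate $g_-$ is added, regions of arbitrarily small area can cause an explosion when $g_0>g_-+a_*\lambda_0$, and cannot when $g_0<g_-+a_*\lambda_0$.

One might have expected the fraction $1/2$ in place of $a_*$. Ledrappier and Lindenstrauss showed that an invariant measure of dimension above two has an absolutely continuous projection to the surface~\cite{LL}, and this dimension corresponds to $D_1^{(1)}>1/2$. The true threshold is lower, because trajectories that alternate between prescribed and free motion concentrate in space at a smaller cost.

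\section{Conclusions}

The exponential law, the limit density and the dimension formula of chaotic explosions do not require a regular gain. In the cavities considered here they hold for every bounded measurable medium below a threshold, and the explosion rate then depends continuously on the local average of the medium. The threshold cannot be improved. In units of the local stretching it is the same for all maps in our class, and is given by the extremal problem~(\ref{astar}).

Some questions remain. We have bounded $a_*(1/2)$ between $1/3$ and $2/5$ but have not found its exact value. The threshold is optimal for the class of all $\sigma$-regular gains, while particular gains, such as smooth ones, obey the theory beyond it. Our proofs assume a closed area-preserving system with a finite Markov partition and $R$ bounded away from zero. They do not cover leaks, dissipative maps, or singular billiards such as the cardioid of Ref.~\cite{APT}.

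\end{document}
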